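\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rs}{\rho^{\rm sf}}
\newcommand{\EE}{\mathbb E}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Superfluid fraction in a random potential]{Exact asymptotics of the superfluid fraction of a Bose-Einstein condensate in a random potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For interacting bosons on a ring with Poisson distributed point obstacles, K\"onenberg, Moser, Seiringer and Yngvason found parameter regimes with and without superfluidity, separated by a wide gap. We close this gap and compute the limit of the superfluid fraction in their whole parameter range. Let $\sigma$ and $\nu$ be the strength and the density of the obstacles, $\gamma$ the coupling constant, and $t=2\sigma\nu/\gamma$. The superfluid fraction is asymptotically $(1+t+\dots+t^K)^{-1}$, where $K$ is the size of the largest cluster of obstacles. It is $(1-t)_+$ if $K\to\infty$, and it has an explicit random limit where $K$ changes its value. In the non-superfluid regime we find its logarithm to leading order, for $\sigma\gg\nu$. The results also hold for the many-body superfluid fraction, together with complete Bose-Einstein condensation, once the particle number exceeds an explicit bound.
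\end{abstract}
\maketitle

\section{Introduction}

Disorder can suppress superfluidity in a Bose gas without destroying Bose-Einstein condensation (BEC). In one dimension a current cannot bypass a region of low density, so rare configurations of the random potential may dominate the superfluid response. This picture of weak links is well established in the physics literature \cite{AKPR,PPS}, and the transition has been studied numerically in mean field theory \cite{FWS}. For weak disorder the superfluid fraction can be computed perturbatively \cite{HM}. Albert and M\"uller \cite{AM}, following \cite{APPL}, argued that for point impurities perturbation theory misses the decisive effect of clusters of impurities.

Rigorous results are fewer. BEC among Poisson distributed obstacles is studied in \cite{SYZ,KPS,BKPS}, and absence of superfluidity for impenetrable bosons in \cite{SW}. Our starting point is the work \cite{KMSY} of K\"onenberg, Moser, Seiringer and Yngvason (see also \cite{KMSY2}). They gave sufficient conditions for presence and for absence of superfluidity in the model of \cite{SYZ}, and we know of no later improvement of these conditions. Here we determine the superfluid fraction of that model, by computing the contribution of each cluster and summing over all of them.

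The model consists of $N$ bosons on a circle of length one, identified with $[0,1)$, with the Lieb-Liniger Hamiltonian \cite{LL} in a random potential,
\beq\label{model}
H_v=\sum_{i=1}^N\big\{(\mathrm i\partial_{z_i}+v)^2+V_\omega(z_i)\big\}+\frac\gamma N\sum_{i<j}\delta(z_i-z_j),\qquad V_\omega(z)=\sigma\sum_{j=1}^J\delta(z-z_j^\omega).
\eeq
Here $0<\gamma,\sigma<\infty$, the obstacles $z_j^\omega$ form a Poisson process of density $\nu$, and $v$ is an imposed velocity. Let $E_N(v)$ be the ground state energy. Let $\psi_0>0$ be the normalized minimizer of the Gross-Pitaevskii (GP) functional
\beq\label{gp}
\mathcal E[\psi]=\int_0^1\Big(|\psi'|^2+V_\omega|\psi|^2+\frac\gamma2|\psi|^4\Big)dz .
\eeq
It is shown in \cite{KMSY} that the superfluid fraction in the GP limit equals the expression known from Leggett's upper bound \cite{Leg}:
\beq\label{sf}
\rs:=\lim_{v\to0}\lim_{N\to\infty}\frac{E_N(v)-E_N(0)}{Nv^2}=\Big(\int_0^1\psi_0(z)^{-2}dz\Big)^{-1}.
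\eeq
We also consider the superfluid fraction at finite particle number,
\[
\rs_N:=\lim_{v\to0}\frac{E_N(v)-E_N(0)}{Nv^2}.
\]

As in \cite{SYZ,KMSY}, limits are taken along sequences of parameters with
\beq\label{cond}
\nu\gg1,\qquad \gamma\gg\frac{\nu}{(\ln\nu)^2},\qquad\sigma\gg\frac\nu{1+\ln(1+\nu^2/\gamma)} .
\eeq
The notation $a\ll b$ means $a/b\to0$, and $a\lesssim b$ means that $a/b$ is bounded. Limits of random quantities, including the symbol $o(1)$, are in probability unless stated otherwise. The results of \cite{KMSY} are that $\rs\to0$ if $\gamma\lesssim\nu^2$, that $\rs\to0$ if $\nu^2\ll\gamma\ll\nu^4$ and $\sigma\gg(\gamma/\nu^2)^2\gamma^{1/2}$, and that $\rs\to1$ if $\gamma\gg(\sigma\nu)^2$.

Our results are expressed through
\beq\label{param}
t=\frac{2\sigma\nu}\gamma,\qquad\eps=\frac\nu{\sqrt\gamma},\qquad n_k=\nu(\pi\eps)^{k-1}\quad(k\ge1).
\eeq
For small $\eps$, the number $n_k$ is asymptotically the mean number of strings of $k$ obstacles with spacings below $\pi/\sqrt\gamma$. We also need the fraction $q=e^{-\pi\nu/\sqrt{\bar\mu}}$ of occupied intervals introduced in \cite{SYZ}. The deterministic chemical potential $\bar\mu$ is recalled in Section 5, and $q$ depends only on $\gamma/\nu^2$.
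\smallskip

\noindent{\bf Main Results:}\smallskip

{\it\begin{itemize}
\item There is complete superfluidity, $\rs\to1$, if and only if $\gamma\gg\sigma\nu$. If $\gamma\ll\sigma\nu$, then $\rs\to0$.\medskip

\item Let $K\ge1$ be fixed. If $n_K\to\infty$ and $n_{K+1}\to0$, that is, if $\nu^{2+2/K}\ll\gamma\ll\nu^{2+2/(K-1)}$ (with no upper restriction for $K=1$), then
\beq\label{A}
1/\rs=(1+o(1))\,(1+t+\dots+t^K).
\eeq

\item If $n_K\to n\in(0,\infty)$ for some $K\ge2$, then
\beq\label{B}
1/\rs=(1+o(1))\,(1+t+\dots+t^{K-1}+X_\omega t^K).
\eeq
The random variable $X_\omega$, defined in \eqref{Xdef}, converges in distribution to
\beq\label{X}
X=\frac1n\sum_{i=1}^{\mathcal N}\prod_{j=1}^{K-1}\frac\pi2\sin\vartheta_{ij}.
\eeq
Here $\mathcal N$ is Poisson with mean $n$, the $\vartheta_{ij}$ are uniform on $[0,\pi]$, and all are independent.\medskip

\item If $n_k\to\infty$ for every $k$, that is, if $\gamma\le\nu^{2+o(1)}$, then
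\beq\label{C}
\rs=(1-t)_++o(1).
\eeq
If in addition $\liminf t>1$ and $\sigma\gg\nu$, then
\beq\label{D}
\ln\frac1{\rs}=(1+o(1))\,K_*\ln\frac{2\sigma\nu}{\gamma+\nu^2},\qquad K_*=\frac{\ln(\nu q)}{|\ln(1-q)|}.
\eeq

\item If $N\rs\gg\gamma(\gamma+\nu)$, the ground state of $H_0$ has complete BEC in $\psi_0$, and $\rs_N/\rs\to1$. All the statements above then hold with $\rs_N$ in place of $\rs$.
\end{itemize}}\medskip

Every sequence of parameters has a subsequence to which one of \eqref{A}, \eqref{B}, \eqref{C} applies. These formulas therefore cover the whole range \eqref{cond}, and they imply the first assertion. In \eqref{A} and \eqref{B} the parameter $t$ need not be bounded. In the region $\gamma\lesssim\nu^2$, where $t\to\infty$, Eq.~\eqref{C} is the result of \cite{KMSY}, and what is new there is the rate \eqref{D}. For example, if $\gamma=\nu^p$ with $1<p<2$ and $\sigma\gg\nu$, then \eqref{D} and \eqref{q0} below give
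\[
\ln\frac1{\rs}=(1+o(1))\,\frac{4\pi^2(p-1)}{3(2-p)^2}\,\frac{\nu^{2-p}}{\ln\nu}\,\ln\frac\sigma\nu .
\]

The paper is organized as follows. Section 2 treats the many-body problem. For every $N\ge2$ and every configuration of obstacles we prove
\beq\label{MB}
\Big(1-\frac{N_0}N\Big)+\Big(\sqrt{\rs_N/\rs}-1\Big)^2\le C\,\frac{\gamma(1+\gamma+\sqrt\mu)}{N\rs}.
\eeq
Here $N_0$ is the mean occupation of $\psi_0$ in the ground state, $\mu$ is the GP chemical potential and $C$ is a universal constant. In Section 3 we derive matching upper and lower bounds for the integral of $\psi_0^{-2}$ across a string of obstacles. They come from the GP equation and replace the energy estimates of \cite{KMSY}. In Section 4 we sum over the clusters and prove \eqref{A}--\eqref{C}. Eq.~\eqref{D} is proved in Section 5.

\section{BEC and superfluidity at finite particle number}

Let $e_0=\mathcal E[\psi_0]$. The GP equation reads $h\psi_0=0$, where
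\[
h=-\partial_z^2+V_\omega+\gamma\psi_0^2-\mu,\qquad\mu=e_0+\frac\gamma2\int_0^1\psi_0^4 .
\]
Since $\psi_0>0$, we have
\beq\label{gsr}
\langle\phi,h\phi\rangle=\int_0^1\psi_0^2\,|(\phi/\psi_0)'|^2\ge0 .
\eeq
The derivative of $\psi_0$ jumps upwards at an obstacle, so the maximum of $\psi_0$ is attained elsewhere. The equation at that point gives $\gamma\psi_0^2\le\mu$.

Clearly $\gamma\le\mu\le2e_0$. If $2Jd<1$, the trial function $\min\{1,\operatorname{dist}(z,\{z_j^\omega\})/d\}$ gives, after normalization, $e_0\le(2J/d+\gamma/2)/(1-2Jd)$. With $d=(\sqrt\gamma+8\nu)^{-1}$ we find
\beq\label{mu}
\sqrt\gamma\le\sqrt\mu\le\sqrt\gamma+12\nu\qquad\text{if }J\le2\nu .
\eeq
The last of the Main Results thus follows from \eqref{MB}, which we now prove.

\subsection{BEC}
Let $\Psi\ge0$ be the normalized ground state of $H_0$, and put $D=\sum_i\langle\Psi,h_i\Psi\rangle$. The main step is the bound
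\beq\label{Dbound}
D\le C\gamma(1+\gamma+\sqrt\mu).
\eeq
Bounds that are uniform in $N$ are known in other settings, see e.g.\ \cite{S,NNRT}. We need the explicit dependence on the parameters.

For $\Lambda\ge\sqrt{1+\mu}$ let $\Pi$ be the spectral projection of $h$ onto $[0,\Lambda^2]$, and let $Q=1-\Pi$. From $\|\phi\|_\infty^2\le\|\phi\|_2^2+2\|\phi\|_2\|\phi'\|_2$ and $-\partial_z^2\le h+\mu$ we get
\beq\label{sob}
\|\Pi\phi\|_\infty^2\le4\Lambda\|\phi\|_2^2,\qquad\|Q\phi\|_\infty^2\le4\Lambda^{-1}\langle\phi,h\phi\rangle .
\eeq
Split the annihilation operator $a=a(z)$ as $a=b+c$, according to $1=\Pi+Q$. Then $[b,b^\dagger]=p(z)$ is the diagonal of the kernel of $\Pi$, and $p(z)\le4\Lambda$ by \eqref{sob}. Moreover
\beq\label{numbers}
\int\big(\|b\Psi\|^2+\|c\Psi\|^2\big)dz=N,\qquad\int\|c\Psi\|^2dz=N\|Q_1\Psi\|^2\le D/\Lambda^2 .
\eeq

The trial state $\psi_0^{\otimes N}$ and the definition of $h$ give
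\beq\label{energy}
0\ge E_N(0)-Ne_0=D+\frac\gamma{2N}\int I\,dz,\qquad I=\|a^2\Psi\|^2-2N\psi_0^2\|a\Psi\|^2+N^2\psi_0^4 .
\eeq
We use $\|a^2\Psi\|^2\ge2\re\langle b^2\Psi,a^2\Psi\rangle-\|b^2\Psi\|^2$ and the commutation relation. With $Y=b^\dagger b-N\psi_0^2$ the result is
\begin{multline*}
I\ge\|Y\Psi\|^2+4\re\langle Y\Psi,b^\dagger c\Psi\rangle-p\|b\Psi\|^2-4p\re\langle b\Psi,c\Psi\rangle\\
-2N\psi_0^2\|c\Psi\|^2+2\re\langle c^2\Psi,b^2\Psi\rangle .
\end{multline*}
The first two terms together are at least $-4\|b^\dagger c\Psi\|^2\ge-16\Lambda N\|c\Psi\|^2$. By \eqref{numbers} and $\psi_0^2\le\mu/\gamma$ it follows that
\beq\label{Ibound}
\int I\,dz\ge-12\Lambda N-\Big(16\Lambda+\frac{2\mu}\gamma\Big)\frac{ND}{\Lambda^2}-2\Big|\int\langle c^2\Psi,b^2\Psi\rangle dz\Big| .
\eeq

For the last term we use a symmetrization device from \cite{KP}. By \eqref{sob} and the Schwarz inequality, the operators $B_j=h_1^{-1/2}Q_1\delta(z_1-z_j)\Pi_1\Pi_j$, $j\ge2$, have norm at most $4$. Since $\Psi$ is symmetric,
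\[
\int\langle c^2\Psi,b^2\Psi\rangle dz=N\Big\langle h_1^{1/2}\Psi,\sum_{j=2}^NQ_jB_j\Psi\Big\rangle .
\]
For $j\ne k$ we have $\langle Q_jB_j\Psi,Q_kB_k\Psi\rangle=\langle B_jQ_k\Psi,B_kQ_j\Psi\rangle$, which is at most $16D/(N\Lambda^2)$ in modulus. Hence $\|\sum_jQ_jB_j\Psi\|^2\le16N(1+D/\Lambda^2)$. As $\|h_1^{1/2}\Psi\|^2=D/N$, the integral is bounded by $4N(\sqrt D+D/\Lambda)$. Inserting this in \eqref{Ibound} and \eqref{energy} yields
\[
D\Big(1-\frac{12\gamma}\Lambda-\frac\mu{\Lambda^2}\Big)\le6\gamma\Lambda+4\gamma\sqrt D .
\]
The choice $\Lambda=1+48\gamma+2\sqrt\mu$ proves \eqref{Dbound}.

As in \cite{LS,LSY}, we now fix the positions $Z=(z_2,\dots,z_N)$ of all particles but one. Write $\Psi(z,Z)=\psi_0(z)F(z,Z)$, and let $F_+(Z)$ and $F_-(Z)$ be the maximum and the minimum of $F$ over $z$. By the Schwarz inequality,
\[
(F_+-F_-)^2\le\int_0^1\psi_0^{-2}dz\int_0^1\psi_0^2|\partial_zF|^2dz .
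\]
Integrating over $Z$ and using \eqref{sf}, \eqref{gsr} and the normalization of $\Psi$, we obtain
\beq\label{osc}
\|F_+-F_-\|_2^2\le\frac D{N\rs},\qquad\|F_-\|_2\le1\le\|F_+\|_2 .
\eeq
Since $1-N_0/N\le\|\Psi-\psi_0\otimes F_-\|_2^2\le\|F_+-F_-\|_2^2$, this bounds the first term in \eqref{MB}.

\subsection{Superfluidity}
The ground state $\Psi$ is Lipschitz continuous and strictly positive. Indeed, there is a periodic Lipschitz function $U$ whose Laplacian is the sum of the delta potentials in $H_0$ minus a constant. The function $e^{-U}\Psi$ solves an equation given by the Laplacian plus lower order terms with bounded coefficients. It is therefore $C^1$, and it is positive by Harnack's inequality.

Let $\mathcal P=\sum_i\partial_{z_i}$. Second order perturbation theory for the simple eigenvalue $E_N(0)$ gives
\[
N\rs_N=N+\inf_\Phi\big\{\langle\Phi,(H_0-E_N(0))\Phi\rangle+4\langle\Phi,\mathcal P\Psi\rangle\big\},
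\]
where $\Phi$ runs over the real, symmetric, periodic $H^1$ functions. Substituting $\Phi=\Theta\Psi$ and integrating by parts leads to the standard formula
\beq\label{var}
\rs_N=\inf_\Theta\int\Psi^2\,(1-\partial_{z_1}\Theta)^2 ,
\eeq
with $\Theta$ in the same class.

For an upper bound take $\Theta=\sum_i\chi(z_i)$ with $1-\chi'=\rs\psi_0^{-2}$, as in \cite{Leg}. The function $\chi$ is periodic by \eqref{sf}, and we get $\rs_N\le\rs\|F_+\|_2^2$. For a lower bound note that $\int_0^1(1-\partial_{z_1}\Theta)dz_1=1$. Hence, for fixed $Z$,
\[
\int_0^1\Psi^2(1-\partial_{z_1}\Theta)^2dz_1\ge\Big(\int_0^1\Psi^{-2}dz_1\Big)^{-1}\ge\rs F_-(Z)^2 .
\]
Thus $\sqrt{\rs_N/\rs}$ lies between $\|F_-\|_2$ and $\|F_+\|_2$. Together with \eqref{osc} and \eqref{Dbound} this completes the proof of \eqref{MB}.

\section{The condensate across a string of obstacles}

In this section the configuration of obstacles is arbitrary. We put
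\[
x=\sqrt\mu\,z,\qquad u(x)=\sqrt{\gamma/\mu}\;\psi_0(z),\qquad\alpha=\sigma/\sqrt\mu .
\]
Then $0<u\le1$ on a circle of length $\sqrt\mu$, and
\beq\label{ode}
u''=(u^2-1)u\ \text{ between obstacles},\qquad u'(x+)-u'(x-)=\alpha u(x)\ \text{ at obstacles}.
\eeq
Formula \eqref{sf} becomes
\beq\label{sfu}
1/\rs=\gamma\mu^{-3/2}\int_0^{\sqrt\mu}u^{-2}dx .
\eeq

\subsection{Pointwise bounds}
The quantity $u'^2-\frac12(1-u^2)^2$ is constant between obstacles. Start at a point where $u'>0$ and move to the right. Since $u$ is periodic and $u'$ jumps only upwards, there is a first point where $u'$ reaches zero. Up to that point the quantity does not decrease, and there it is nonpositive. The case $u'<0$ is symmetric. We conclude that $|u'|\le1/\sqrt2$, a version of Modica's gradient bound \cite{Mod}. By the jump condition, $u\le\sqrt2/\alpha$ at every obstacle. Hence
\beq\label{up}
u(x)\le\tfrac1{\sqrt2}\,(d+2/\alpha)\qquad\text{if $x$ has distance $d$ from an obstacle.}
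\eeq

Next we claim that $u$ is small between two neighboring obstacles whose distance $a$ is not much larger than $\pi$. More precisely, uniformly in the configuration,
\beq\label{small}
\max u\to0\ \text{ on such an interval if }\alpha\to\infty\text{ and }\limsup a\le\pi .
\eeq
Otherwise there is a sequence along which the maximum stays away from zero. By \eqref{up}, so does $a$. Since $u$, $u'$ and $u''$ are bounded, a subsequence converges to a nonzero solution $w\ge0$ of $w''=(w^2-1)w$ on $[0,a]$, with $a\le\pi$ and $w(0)=w(a)=0$. Integration against $\sin(\pi x/a)$ gives
\[
\int_0^aw^3\sin(\pi x/a)\,dx=(1-\pi^2/a^2)\int_0^aw\sin(\pi x/a)\,dx\le0,
\]
a contradiction.

For lower bounds, suppose that $(0,a)$ contains no obstacle and $a>\pi$. If $w\ge0$ vanishes at $0$ and $a$ and satisfies $w''\ge(w^2-1)w$, then $u\ge w$. For if $c=\max w/u>1$, then $cu-w$ has an interior minimum equal to zero, at which $(cu-w)''\le c(1-c^2)u^3<0$. This is impossible. In particular
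\beq\label{low}
u(x)\ge\sqrt{1-\pi^2/a^2}\,\sin(\pi x/a)\qquad\text{and}\qquad u(x)\ge w_a(x).
\eeq
Here $w_a$ is the positive solution with Dirichlet boundary conditions. In terms of the Jacobi function and the complete elliptic integral with parameter $\lambda\in(0,1)$,
\beq\label{sn}
w_a(x)=\sqrt{\frac{2\lambda}{1+\lambda}}\;\operatorname{sn}\Big(\frac x{\sqrt{1+\lambda}}\,\Big|\,\lambda\Big),\qquad a=2\sqrt{1+\lambda}\;\mathbf K(\lambda).
\eeq
Note that $|w_a''|\le1$, and that $w_a'(0)=\sqrt{2\lambda}/(1+\lambda)\to1/\sqrt2$ as $a\to\infty$.

\subsection{Product bounds}
Let $k\ge1$ and $x_0<x_1<\dots<x_{k+1}$, where $x_1,\dots,x_k$ are all the obstacles in $(x_0,x_{k+1})$. The end points may or may not be obstacles. Put $a_j=x_{j+1}-x_j$ and
\[
f_j(x)=u(x_j)\,u(x)\int_{x_j}^xu^{-2},\qquad s_j=f_j(x_{j+1}),\qquad f=f_0 .
\]
The function $f_j$ solves the linear equation $f_j''=(u^2-1)f_j$, with the jump conditions in \eqref{ode} and with $f_j(x_j)=0$, $f_j'(x_j+)=1$. To the right of $x_j$ it is positive, and hence concave between obstacles. On $[x_j,x_{j+1}]$ it therefore satisfies $f_j(x)\le x-x_j$, and also
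\[
f_j(x)=\sin(x-x_j)+\int_{x_j}^x\sin(x-y)\,u(y)^2f_j(y)\,dy .
\]
It follows that
\beq\label{sj}
s_j\le a_j,\qquad s_j\le\sin a_j+\tfrac12a_j^2\max_{[x_j,x_{j+1}]}u^2 ,
\eeq
and that $s_j\ge\sin a_j$ if $a_j\le\pi$.

We claim that for every $A\ge\alpha$
\beq\label{produp}
u(x_0)u(x_{k+1})\int_{x_0}^{x_{k+1}}u^{-2}\le\frac{(1+Aa_0)(1+Aa_k)}A\prod_{j=1}^{k-1}(2+As_j).
\eeq
Moreover, if $a_0,\dots,a_k<\pi$ and $0\le\beta\le\alpha-2\max_j\tan(a_j/2)$, then
\beq\label{prodlow}
u(x_0)u(x_{k+1})\int_{x_0}^{x_{k+1}}u^{-2}\ge\sin a_0\prod_{j=1}^k(1+\beta\sin a_j).
\eeq
In both cases the left side is $f(x_{k+1})$.

To prove \eqref{produp}, let $M_j=\max\{f'(x_j+),Af(x_j)\}$ for $1\le j\le k$. By concavity, $M_1\le1+Aa_0$. On $[x_j,x_{j+1}]$ the solution $f-M_jf_j$ of the linear equation starts at the value $f(x_j)>0$ with nonpositive slope. It is concave as long as it is positive. Its quotient by $u$ is monotone, so after a zero it stays nonpositive. Therefore
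\[
f(x_{j+1})\le f(x_j)+M_js_j\le M_j(A^{-1}+s_j).
\]
Concavity also gives $f'(x_{j+1}-)\le M_j$. Hence $M_{j+1}\le(2+As_j)M_j$ for $j<k$, and $f(x_{k+1})\le M_k(A^{-1}+a_k)$. This proves \eqref{produp}.

For \eqref{prodlow} we use that $f''+f\ge0$ between obstacles. As the lengths are less than $\pi$, this implies for $1\le j\le k$
\begin{align*}
f(x_{j+1})&\ge f(x_j)\cos a_j+f'(x_j+)\sin a_j,\\
f(x_{j-1})&\ge f(x_j)\cos a_{j-1}-f'(x_j-)\sin a_{j-1}.
\end{align*}
We divide by the sines, add, and use the jump condition to get
\[
\frac{f(x_{j+1})-f(x_j)}{\sin a_j}-\frac{f(x_j)-f(x_{j-1})}{\sin a_{j-1}}\ge\beta f(x_j).
\]
Since $f(x_0)=0$ and $f(x_1)\ge\sin a_0$, induction shows that $f(x_j)$ is nondecreasing in $j$ and that $f(x_{j+1})\ge(1+\beta\sin a_j)f(x_j)$. This proves \eqref{prodlow}.

\section{Proof of Eqs.\ \eqref{A}--\eqref{C}}

Let $\ell_1,\dots,\ell_J$ be the lengths of the intervals between consecutive obstacles, with indices taken modulo $J$. The interval containing $z=0$ has length $\ell_J$. Put $dP_\nu(\ell)=\nu e^{-\nu\ell}d\ell$. We use two standard facts. First, Mecke's formula \cite[Theorem 4.1]{LP} implies for every $F\ge0$
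\beq\label{mecke}
\EE\Big[1_{\{J>r\}}\sum_{i=1}^JF(\ell_{i+1},\dots,\ell_{i+r})\Big]\le\nu\int F\,dP_\nu^{\otimes r}.
\eeq
Second, if the Poisson process is continued to $[0,\infty)$, its spacings form an independent sequence with law $P_\nu$, whose first $J-1$ members are $\ell_1,\dots,\ell_{J-1}$. We call it the \emph{independent sequence}. The quantities $(J-\nu)/\sqrt\nu$ and $\nu\ell_J$ are bounded in probability. ``With high probability'' will mean with probability tending to one.

It suffices to prove the assertions along a subsequence of any given sequence of parameters. If $\gamma\lesssim\nu^2$, then \eqref{cond} implies $t\to\infty$, and \eqref{C} is the result of \cite{KMSY} quoted in the Introduction. For the rest of this section we may therefore assume that $\eps\to0$, and that either $t\to0$ or $t$ stays away from zero.

\subsection{Decomposition into clusters}
Put $\eta=\eps^{1/5}$, and to an interval of length $\ell$ associate $\xi=\sqrt\gamma\,\ell$. Under $P_\nu$ the variable $\xi$ has density $\eps e^{-\eps\xi}$. Call the interval \emph{long} if $\xi>\pi+\eta$. We work on the event $\Omega$ that $J\le2\nu$ and that there are at least three long intervals. Its probability tends to one. By \eqref{mu}, the scaled length $a=\sqrt\mu\,\ell$ and the scaled strength satisfy
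\beq\label{compare}
\xi\le a\le(1+12\eps)\xi,\qquad\frac{\alpha_0}{1+12\eps}\le\alpha\le\alpha_0:=\frac t{2\eps}.
\eeq

A \emph{$k$-cluster} is a maximal string of $k$ consecutive obstacles with no long interval between them. On $\Omega$ we have $k\le J-2$. The \emph{region} of a cluster extends, in the variable $x$, from $\eta$ before its first obstacle to $\eta$ after its last one. By \eqref{sfu},
\beq\label{Tk}
1/\rs=\sum_{k\ge0}T_k ,
\eeq
where $T_k$ for $k\ge1$ is the contribution of the regions of all $k$-clusters, and $T_0$ is that of the remaining set.

Points of the remaining set lie in a long interval, at distance at least $\eta$ from its ends. Applying \eqref{low} to a subinterval of length $\pi+\eta$ gives
\beq\label{crude}
u\ge c\,\eta^{3/2}
\eeq
at these points. At distance more than $1/\eta$ from all obstacles, \eqref{low} gives $u^2\ge1-\pi^2\eta^2/4$. Hence $T_0\le1+C\eta^2+C\eps\eta^{-4}$. On the other hand $u\le1$, and the remaining set has length at least $\sqrt\mu-5J$. Thus
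\beq\label{T0}
T_0\to1 .
\eeq

Below, $\tau$ stands for deterministic null sequences that do not depend on $k$ and may change from line to line. At distance $\eta$ from an end of a long interval we have $u\ge\eta/\Phi(\xi)$, where
\[
\Phi(\xi)=\sqrt2+\tau\quad\text{for }\xi\ge1/\eta,\qquad\Phi(\xi)=C\eta^{-1/2}\quad\text{for }\xi<1/\eta .
\]
The first case follows from $u\ge w_{1/\eta}(\eta)\ge\eta w_{1/\eta}'(0)-\eta^2/2$, and the second from \eqref{crude}. Since $\eps\eta^{-3/2}\to0$, the mean of $\Phi$ is at most $\sqrt2+\tau$.

Consider a $k$-cluster with inner intervals $\xi_1,\dots,\xi_{k-1}$ and adjacent long intervals $\xi_0,\xi_k$. Let $R$ be the integral of $u^{-2}$ over its region. Then \eqref{produp}, with $a_0=a_k=\eta$, gives for $A\ge\alpha_0$
\beq\label{Rgen}
R\le A\Big(1+\frac1{A\eta}\Big)^2\Phi(\xi_0)\Phi(\xi_k)\prod_{j=1}^{k-1}(2+As_j).
\eeq

\subsection{The case $t\to0$}
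Take $A=\max\{\alpha_0,1/\eta\}$ in \eqref{Rgen}, and use $s_j\le4$. An interval fails to be long with probability at most $4\eps$, and $\gamma\mu^{-3/2}\le\gamma^{-1/2}=\eps/\nu$. So \eqref{mecke} gives $\EE[1_\Omega T_k]\le(CA\eps)^k$ for $k\ge1$. Since $A\eps\to0$, we obtain $\rs\to1$ from \eqref{Tk} and \eqref{T0}. This proves \eqref{A} and \eqref{C} in this case. It also proves \eqref{B}, because the convergence of $X_\omega$ shown below does not involve $\sigma$.

\subsection{The contribution of the $k$-clusters}
From now on $t$ stays away from zero, so that $\alpha\eta\to\infty$. Let $g(\xi)=\sin\xi$ for $\xi\le\pi$, and $g(\xi)=0$ otherwise. By \eqref{small}, \eqref{sj} and \eqref{compare}, all inner intervals satisfy $s_j\le g(\xi_j)+\tau$. With $A=\alpha_0$, the bound \eqref{Rgen} becomes
\beq\label{Rup}
R\le(1+\tau)\,\alpha_0^k\,\Phi(\xi_0)\Phi(\xi_k)\prod_{j=1}^{k-1}\big(g(\xi_j)+\tau\big).
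\eeq
If $\xi_1,\dots,\xi_{k-1}\in[\eta,\pi-\eta]$, then $\sin a_j=(1+O(\eps/\eta))g(\xi_j)$ for the inner intervals, and \eqref{prodlow} applies with $\beta=\alpha-C/\eta$. Using \eqref{up} at the two ends of the region, we get
\beq\label{Rlow}
R\ge\frac{2\sin^2\eta}{(\eta+2/\alpha)^2}\,\beta^k\prod_{j=1}^{k-1}\sin a_j\ge2\,(1-\tau)^k\alpha_0^k\prod_{j=1}^{k-1}g(\xi_j).
\eeq

Now $\int_0^\pi g=2$ and $2\alpha_0\eps=t$. Therefore \eqref{Rup} and \eqref{mecke} imply
\beq\label{mean}
\EE[1_\Omega T_k]\le\big((1+\tau)t\big)^k\qquad\text{for all }k\ge1 .
\eeq

For a lower bound, let $F(\xi_0,\dots,\xi_k)=\prod_{j=1}^{k-1}g(\xi_j)$ if $\xi_0,\xi_k>\pi+\eta$ and the other arguments lie in $[\eta,\pi-\eta]$, and let $F=0$ otherwise. In the independent sequence form the sum
\[
S=\sum_{1\le i\le\nu-\nu^{2/3}}F(\xi_i,\dots,\xi_{i+k}).
\]
Then $\EE S\ge(1-\tau)^k\nu(2\eps)^{k-1}$. Since $0\le F\le1$, and terms more than $k$ apart are independent, $\operatorname{Var}S\le(2k+1)\EE S$. If $k\le\ln\nu$, all the intervals involved lie in $[0,1)$ with high probability. Chebyshev's inequality and \eqref{Rlow} give
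\beq\label{Tlow}
T_k\ge(1-o(1))\big((1-\tau)t\big)^k\qquad\text{if }k\le\ln\nu\text{ and }\nu\eps^{k-1}/k\to\infty .
\eeq
Here $k$ may depend on the parameters.

A nonnegative random variable that is at least $1-o(1)$ and has mean at most $1+o(1)$ tends to $1$. Hence
\beq\label{LLN}
T_k/t^k\to1\qquad\text{for each fixed $k$ with }n_k\to\infty .
\eeq
Finally, \eqref{mecke} gives
\beq\label{nobig}
\mathbb P(\text{$\Omega$ holds and some cluster has more than $k$ obstacles})\le\nu(4\eps)^k .
\eeq

\subsection{Summation}
If $n_{K+1}\to0$, then by \eqref{nobig} the sum \eqref{Tk} ends at $k=K$ with high probability. If also $n_K\to\infty$, then \eqref{T0} and \eqref{LLN} give \eqref{A}.

Suppose next that $n_k\to\infty$ for all $k$. We may assume $t\to t_*\in(0,\infty]$. If $t_*<1$, then \eqref{mean} controls the tail of \eqref{Tk} uniformly, and \eqref{LLN} gives $1/\rs\to\sum_kt_*^k=(1-t_*)^{-1}$. If $t_*\ge1$, then \eqref{LLN} gives $1/\rs\ge K$ with high probability for every fixed $K$. This proves \eqref{C}.

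It remains to treat $n_K\to n\in(0,\infty)$. Define
\beq\label{Xdef}
X_\omega=\frac1{n_K}\sum_{i=1}^J\prod_{j=1}^{K-1}\frac\pi2\,g(\sqrt\gamma\,\ell_{i+j}).
\eeq
Again the sum \eqref{Tk} ends at $K$ with high probability, and \eqref{LLN} applies for $k<K$. Let $\tau'=\sqrt{\tau+\eta}$, with $\tau$ as in \eqref{Rup}. Consider the $K$-clusters that have an inner interval with $\xi\notin[\tau',\pi-\tau']$ or an adjacent one with $\xi<1/\eta$. By \eqref{mecke} their mean number is $O(\tau'+\eps/\eta)$, so with high probability there are none. For all other $K$-clusters the bounds \eqref{Rup} and \eqref{Rlow} agree up to a factor $1+o(1)$. Thus $T_K=(1+o(1))t^KX_\omega$, which is \eqref{B}.

To find the limit of $X_\omega$, cut the independent sequence after each entry with $\xi>\pi$. The resulting blocks are independent and identically distributed, and $(1+o(1))\nu$ of them lie in $[0,1)$. A block has exactly $K-1$ entries with $\xi\le\pi$ with probability $(1+o(1))n/\nu$, and more than $K-1$ with probability $o(1/\nu)$. Given their number, these entries are independent and asymptotically uniform on $[0,\pi]$. With high probability, neither the interval $\ell_J$ nor the blocks with index within $o(\nu)$ of $\nu$ contribute to the sum. The Poisson limit theorem, applied to the first $\lfloor\nu\rfloor$ blocks, shows that $X_\omega$ converges in distribution to \eqref{X}.

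\section{Absence of superfluidity}

We now prove \eqref{D}. Throughout, $\theta>0$ is a small fixed number that is sent to zero at the end. To define $\bar\mu$, put
\beq\label{G}
G(a)=\sup_{w\in H_0^1(0,a)}\int_0^a\Big(w^2-w'^2-\frac12w^4\Big),\qquad\bar W(m)=\frac{\nu m^{3/2}}\gamma\int G(\sqrt m\,\ell)\,dP_\nu(\ell).
\eeq
By scaling, $\gamma^{-1}m^{3/2}G(\sqrt m\,\ell)$ is the supremum of $\int(m\psi^2-\psi'^2-\frac\gamma2\psi^4)$ on an interval of length $\ell$ with Dirichlet conditions. In particular $\bar W$ is convex. The chemical potential $\bar\mu$ of \cite[Section 3.1]{SYZ} is the minimizer of $\bar W(m)-m$. It is shown there that $\bar\mu/\gamma$ is bounded above and below by positive constants when $\gamma\ge\nu^2$.

\subsection{The case $\gamma\gg\nu^2$}
Here $1-q$ is of order $\eps$, so $K_*=(1+o(1))\ln\nu/\ln(1/\eps)$. This tends to infinity because $n_k\to\infty$ for all $k$. For $k=\lfloor(1-\theta)K_*\rfloor$ we eventually have $k\le\ln\nu$ and $\nu\eps^{k-1}\ge\nu^{\theta/2}$. So \eqref{Tlow} applies and gives
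\[
1/\rs\ge\tfrac12\big((1-\tau)t\big)^k
\]
with high probability. For $k=\lceil(1+\theta)K_*\rceil$ the right side of \eqref{nobig} tends to zero. Then \eqref{T0}, \eqref{mean} and Markov's inequality give
\[
1/\rs\le2+k^2\big((1+\tau)t\big)^k
\]
with high probability. Since $\liminf t>1$, these bounds show that $\ln(1/\rs)=(1+o(1))K_*\ln t$. This is \eqref{D} for $\gamma\gg\nu^2$.

\subsection{The chemical potential for $\gamma\lesssim\nu^2$}
We show that for $\gamma\lesssim\nu^2$ and $\sigma\gg\nu$
\beq\label{muloc}
\nu\big(\mu^{-1/2}-\bar\mu^{-1/2}\big)\to0,\qquad\nu q\to\infty,\qquad\limsup q<1 .
\eeq
Let $W_\omega(m)=\sup_\psi\{m\|\psi\|_2^2-\mathcal E[\psi]\}$, without normalization of $\psi$. The identity
\[
\mathcal E[\psi]-\mu\|\psi\|_2^2=\langle\psi,h\psi\rangle+\frac\gamma2\int(|\psi|^2-\psi_0^2)^2-\frac\gamma2\int\psi_0^4
\]
shows that $\psi_0$ is a maximizer for $m=\mu$. Thus $W_\omega(m)-m\ge-e_0$, with equality at $m=\mu$. In other words, $\mu$ minimizes the convex function $W_\omega(m)-m$. Moreover
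\beq\label{bracket}
\sum_{j=1}^JG(\sqrt m\,\ell_j)\le\gamma m^{-3/2}W_\omega(m)\le\sum_{j=1}^JG\big(\sqrt m\,(\ell_j+4/\sigma)\big).
\eeq
The lower bound comes from functions vanishing at the obstacles. For the upper bound we may assume $0\le\psi\le\sqrt{m/\gamma}$, by truncation. Assign half of each obstacle to each adjacent interval. Extend the restriction of $\psi$ to an interval linearly to zero over a length $2/\sigma$ at both ends. The kinetic energy of such an extension equals the energy $\sigma\psi(z_j^\omega)^2/2$ of the half obstacle, and $m\psi^2-\frac\gamma2\psi^4\ge0$ on it. This proves \eqref{bracket}.

We need two properties of $G$:
\beq\label{Gprop}
\frac a3\Big(1-\frac{\pi^2}{a^2}\Big)_+^2\le G(a)\le\frac a2\Big(1-\frac{\pi^2}{a^2}\Big)_+^2,\qquad\lim_{a\downarrow\pi}\frac{G(a)}{(a-\pi)^2}=\frac4{3\pi}.
\eeq
The bounds follow from a sine trial function and from $\int w'^2\ge(\pi/a)^2\int w^2$. The limit follows from $G(a)=\frac12\int w_a^4$ and \eqref{sn}, which give $a-\pi=\frac{3\pi}4\lambda+O(\lambda^2)$ and $G(a)=\frac{3\pi}4\lambda^2+O(\lambda^3)$.

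Suppose first that $\gamma/\nu^2\to c\in(0,\infty)$. Since $\nu/\sigma\to0$, the law of large numbers and \eqref{bracket} show that, for each $y>0$, both $\nu^{-2}W_\omega(\nu^2y)$ and $\nu^{-2}\bar W(\nu^2y)$ converge to
\[
W_c(y)=\frac yc\int_0^\infty G(a)e^{-a/\sqrt y}\,da .
\]
This function is convex and real analytic. By \eqref{Gprop}, $W_c(y)/y$ tends to $0$ as $y\to0$ and to $\infty$ as $y\to\infty$. So $W_c(y)-y$ has a unique minimizer $y_c>0$. By convexity both $\mu/\nu^2$ and $\bar\mu/\nu^2$ tend to $y_c$, and \eqref{muloc} follows.

Suppose next that $\gamma/\nu^2\to0$, and put
\[
q_0=\frac3{4\pi^2}\,\frac\gamma{\nu^2}\Big(\ln\frac{\nu^2}\gamma\Big)^2,\qquad L=\ln\frac1{q_0},\qquad m_s=\frac{\pi^2\nu^2}{(L-s)^2}
\]
for fixed $s\in\mathbb R$. Then $L\to\infty$ and $4m_0q_0/(3\gamma)\to1$. Also $\nu q_0\to\infty$, by the second condition in \eqref{cond}. For $d=0$ or $d=4/\sigma$, the form of the exponential law and \eqref{Gprop} give
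\begin{align*}
\int G\big(\sqrt{m_s}(\ell+d)\big)dP_\nu(\ell)&=q_0e^{s+\nu d}\int G(\pi+\sqrt{m_s}\,\ell)\,dP_\nu(\ell)\\
&=(1+o(1))\,q_0e^s\,\frac{8m_0}{3\pi\nu^2}.
\end{align*}
In the same way the second moment is at most $Cq_0(m_0/\nu^2)^2$. A sum of $(1+o(1))\nu$ independent copies therefore has relative variance $O(1/(\nu q_0))$, which tends to zero. The term $j=J$ in \eqref{bracket} vanishes with high probability. Hence both $W_\omega(m_s)$ and $\bar W(m_s)$ equal $(1+o(1))\,2m_0e^s/L$. Since $m_s-m_0=2m_0(s+o(1))/L$, we get
\[
\frac L{2m_0}\big(W_\omega(m_s)-m_s+m_0\big)\to e^s-s ,
\]
and likewise for $\bar W$. The limit has a strict minimum at $s=0$. By convexity in $m$, for each $s>0$ both $\mu$ and $\bar\mu$ lie in $(m_{-s},m_s)$ with high probability. This proves \eqref{muloc}, and also
\beq\label{q0}
q=(1+o(1))\,\frac3{4\pi^2}\,\frac\gamma{\nu^2}\Big(\ln\frac{\nu^2}\gamma\Big)^2\qquad\text{for }\gamma\ll\nu^2 .
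\eeq

\subsection{The superfluid fraction for $\gamma\lesssim\nu^2$}
Let $\bar\ell=\pi/\sqrt{\bar\mu}$, so that $q=e^{-\nu\bar\ell}$. By \eqref{muloc} we may assume that $|\pi/\sqrt\mu-\bar\ell|\le\theta/(2\nu)$ and $\nu\bar\ell\le\ln\nu$. Call an interval \emph{wide} if $\ell>\bar\ell+\theta/\nu$ and \emph{narrow} if $\ell<\bar\ell-\theta/\nu$. Under $P_\nu$ these events have probabilities $qe^{-\theta}$ and $1-qe^\theta$. Put
\[
k_\pm=\Big\lfloor\frac{(1\pm\theta)\ln(\nu q)}{|\ln(1-qe^{\mp\theta})|}\Big\rfloor .
\]
By \eqref{muloc}, $K_*$ is of the order $q^{-1}\ln(\nu q)$. Hence $\ln\nu\lesssim K_*\ll\nu$, and $k_\pm=(1+O(\theta))K_*$.

We begin with the upper bound on $1/\rs$. With high probability $J>k_++1$ and there are at least two wide intervals. By \eqref{mecke}, the probability that some wide interval is then followed by $k_+$ intervals that are not wide is at most
\[
\nu q(1-qe^{-\theta})^{k_+}\le C(\nu q)^{-\theta}\to0 .
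\]
At the midpoint of a wide interval, \eqref{low} gives $u^2\ge c\theta/\ln\nu$. We apply \eqref{produp} between the midpoints of successive wide intervals, with $A=\alpha$. For an interval of length $\ell$ we have $\alpha s_j\le\alpha a_j=\sigma\ell$. Since $\gamma\mu^{-3/2}/\alpha\le1/\sigma\le1$, we obtain
\[
\frac1{\rs}\le\frac{C\ln\nu}\theta\sum_{i=1}^J\prod_{j=0}^{k_+}(2+\sigma\ell_{i+j}).
\]
By \eqref{mecke} and Markov's inequality it follows that, with high probability,
\beq\label{upperfinal}
1/\rs\le\nu^2(2+\sigma/\nu)^{k_++1}.
\eeq

For the lower bound, consider in the independent sequence the (possibly empty) runs of narrow intervals between successive intervals that are not narrow. The runs are independent, and with high probability the first $\lfloor\nu q/2\rfloor$ of them lie in $[0,1)$. Each has at least $k_-$ members with probability $(1-qe^\theta)^{k_-}\ge(\nu q)^{\theta-1}$. So with high probability one of these runs does, and we select the first such run.

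Call a member of this run \emph{good} if $\ell\ge\theta/\nu$. Given which intervals are narrow, the members are independent, and each is good with probability at least $1-C\theta$. With high probability at least $(1-2C\theta)k_-$ of them are good.

A narrow interval has $\pi-a\ge\theta\sqrt\mu/(2\nu)$, and hence $\tan(a/2)\le4\alpha\nu/(\theta\sigma)$. Since $\sigma\gg\nu$, we may use \eqref{prodlow} with $\beta=\alpha/2$. For a good interval
\[
\beta\sin a\ge\frac\alpha\pi\min\{a,\pi-a\}\ge\frac{\theta\sigma}{2\pi\nu}.
\]
We apply \eqref{prodlow} from the left end of the first good interval to the right end of the run. At both ends $u\le\sqrt2/\alpha$. By \eqref{mu}, $\gamma\mu^{-3/2}\alpha=\gamma\sigma/\mu^2\ge\nu^{-4}$ with high probability. Therefore \eqref{sfu} gives, with high probability,
\beq\label{lowerfinal}
1/\rs\ge\nu^{-4}\Big(\frac{\theta\sigma}{2\pi\nu}\Big)^{(1-2C\theta)k_-}.
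\eeq
Since $\ln\nu\ll K_*\ln(\sigma/\nu)$, the bounds \eqref{upperfinal} and \eqref{lowerfinal} imply $\ln(1/\rs)=(1+o(1))K_*\ln(\sigma/\nu)$. This is \eqref{D} for $\gamma\lesssim\nu^2$, and the proof of the Main Results is complete.

\section{Concluding remarks}

In the range \eqref{cond}, superfluidity is governed by the ratio of the mean potential $\sigma\nu$ to the coupling constant $\gamma$. For $\gamma\gg\nu^2$, the clusters of $k$ obstacles contribute $t^k$ to $1/\rs$ whenever there are many of them. If the ring contains only clusters of bounded size, the loss of superfluidity is a smooth crossover. If it contains clusters of all sizes, the geometric series diverges at $\sigma\nu=\gamma/2$, and $\rs$ vanishes linearly at that point. On the borderlines a finite number of clusters changes $\rs$ at leading order, so the superfluid fraction is not self-averaging. This confirms, in the present regime, the role of clusters anticipated in \cite{AM}.

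Some questions are not answered here. In the part of \eqref{cond} where $\sigma\lesssim\nu$, which forces $\gamma\ll\nu^2$, the limit $\rs\to0$ is known from \cite{KMSY}, but we have not determined the rate. The condition $N\rs\gg\gamma(\gamma+\nu)$ is sufficient for complete BEC, and we do not claim that it is necessary. All our results concern the ground state.

\end{document}
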